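\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{situation}[subsection]{Situation}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
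\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Invariant rings through integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper and de Jong proved that adequacy implies finite generation of invariants
for commutative ring objects of an abstract tensor category. We replace
adequacy by an integrality condition on a single ring object, and prove that it
is necessary and sufficient for finite generation of the ring and the modules
of invariants. The theorem requires neither direct sums nor local finiteness,
and holds for left Noetherian algebras with a polynomial identity. For
algebraic stacks the condition is universal closedness.
\end{abstract}

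\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section-introduction}

\noindent
Nagata proved in \cite{nagata} that a geometrically reductive group acting on a
finitely generated commutative algebra over a field has finitely generated
invariants. This was extended to base rings in \cite{seshadri} and \cite{fvdk},
and to algebraic stacks in \cite{alper}. Alper and de Jong placed such results,
and their analogues for Hopf algebras, in one framework. They work with a
finite type map $R \to A$ of commutative rings, $R$ Noetherian, and a tensor
category $\cC$ with a faithful exact tensor functor $F$ to $A$-modules. Put
$\Gamma = \Hom(\cO, -)$, where $\cO$ is the unit. Their main theorem
\cite[Theorem 13.5]{adj} says that, for a finite type ring object $\cA$, the
$R$-algebra $\Gamma(\cA)$ is of finite type and $\Gamma(\cF)$ is finite over it
for all finite type $\cA$-modules $\cF$. It assumes that $\cC$ satisfies an
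adequacy axiom (A) and an axiom (D) on direct sums, that $\cA$ is locally
finite, and that $F(\cA)$ is commutative.

\medskip\noindent
Two other lines of work are close to ours. Van der Kallen showed that a linear
algebraic group scheme $G$ has finitely generated invariants on \emph{all}
finite type commutative algebras $C$ exactly when $(C/I)^G$ is integral over
$C^G$ for all $C$ and all stable ideals $I$; see \cite[Theorem 2.2]{vdk1}, and
\cite{vdk2} for base rings. This characterizes the group, and does not decide
the question for a given algebra. For noncommutative algebras, Vonessen
\cite{vonessen} proved finite generation for linearly reductive groups acting
on left Noetherian finitely generated PI algebras over an algebraically closed
field. See \cite{ms} for finite groups, and \cite[Theorem 3.5]{dl} for
cosemisimple Hopf algebras and connected graded algebras.

\medskip\noindent
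We determine exactly when the conclusion of Alper and de Jong holds. If
$F(\cA)$ is commutative, then, with no axiom on $\cC$ and no local finiteness,
the following are equivalent (Theorem \ref{theorem-ring-objects}):
\begin{enumerate}
\item $\Gamma(\cA)$ is of finite type over $R$, and $\Gamma(\cF)$ is finite
over $\Gamma(\cA)$ for all finite type $\cA$-modules $\cF$;
\item $\Gamma(\cA/\cP)$ is integral over $\Gamma(\cA)$ for all prime ideals
$\cP$ of $\cA$.
\end{enumerate}
A criterion of the same kind, stated with left ideals, holds whenever $F(\cA)$
is left Noetherian and satisfies a polynomial identity. Both statements follow
from our main result, Theorem \ref{theorem-main}, which concerns one object of
an abelian category and does not mention tensor products. None of the
hypotheses on $R$ and $F(\cA)$ can be omitted (Remark \ref{remark-sharp}).

\medskip\noindent
The last sections contain applications. For an algebraic stack $\cX$ of finite
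type over $R$, the finiteness statements in (1) hold for $\cO_\cX$ if and only
if $\cX \to \Spec \Gamma(\cX, \cO_\cX)$ is universally closed. Thus adequate
stacks and proper stacks are covered by one theorem. We also extend Vonessen's
theorem to every bialgebra with exact invariants or coinvariants, over any
Noetherian base. We do not treat higher cohomology.

\medskip\noindent
The use of Noetherian induction goes back to \cite{nagata}, \cite{fogarty} and
\cite{hashimoto}. As in \cite{adj}, we finish by descending finite generation
along a universally submersive map, using a theorem of Alper and de Jong. They
obtain submersiveness by applying adequacy to auxiliary ring objects, which is
not possible here. Our main step is to deduce it from the Noetherian property
of the modules $\Gamma(\cF)$ alone. Trace rings, which are also a principal
tool in \cite{vonessen}, provide the passage to commutative rings.

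\subsection*{Conventions}
An algebra is \emph{of finite type}, and a module is \emph{finite}, if it is
finitely generated. A ring is \emph{PI} if it satisfies a monic polynomial
identity with integer coefficients. Morphisms act on the right: $\varphi\psi$
means $\varphi$ followed by $\psi$. The ring $R$ is central in all algebras and
acts in the same way on both sides of all bimodules. Elements of a commutative
ring may be written on either side. Algebraic stacks are quasi-separated.

\section{Setup}
\label{section-setup}

\begin{situation}
\label{situation}
We fix the following data:
\begin{enumerate}
\item a commutative Noetherian ring $R$,
\item a left Noetherian PI algebra $S$ of finite type over $R$,
\item an $R$-linear abelian category $\cM$,
\item a faithful exact $R$-linear functor $F$ from $\cM$ to the category of
finite left $S$-modules, and
\item an object $\cE$ of $\cM$.
\end{enumerate}
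We write $B = \End(\cE)$ and $\Gamma(\cF) = \Hom(\cE, \cF)$.
\end{situation}

\noindent
Thus $\Gamma$ is a left exact functor to left $B$-modules and
$\Gamma(\cE) = B$. Injectivity of morphisms and inclusions between subobjects
can be tested after applying $F$. In particular, subobjects of a given object
satisfy the ascending chain condition. The ring $\End_S(F(\cE))$ is a
subquotient of a matrix ring over $S$. Hence it is PI, and so is its subring
$B$.

\begin{definition}
\label{definition-conditions}
In Situation \ref{situation} we consider three conditions on $\cE$.
\begin{enumerate}
\item[(U)] For every surjection $\pi : \cE \to \cQ$ and every
$x \in \End(\cQ)$ there are $n > 0$ and $b_0, \ldots, b_{n-1} \in B$ with
$$
\pi x^n = b_{n-1} \pi x^{n-1} + \cdots + b_1 \pi x + b_0 \pi.
$$
\item[(F)] For every object $\cF$ the $B$-module $\Gamma(\cF)$ is Noetherian.
\item[($\star$)] Condition (F) holds and $B$ is of finite type over $R$.
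\end{enumerate}
\end{definition}

\noindent
Note that (F) forces $B$ to be left Noetherian. If $\cE$ is projective, then
(U) holds with $n = 1$.

\section{Rings with a polynomial identity}
\label{section-pi}

\noindent
Let $R$ and $S$ be as in Situation \ref{situation}. We use the following known
results. In the first three, $D$ is a prime PI ring with center $Z$, and $K$ is
the fraction field of $Z$.
\begin{enumerate}
\item[(P1)] Every nonzero ideal of $D$ contains a nonzero element of $Z$, and
$D$ embeds in $K \otimes_Z D$, which is a finite dimensional central simple
$K$-algebra (Posner, Rowen; \cite[\S 13.6]{mr}).
\item[(P2)] There is a ring $T_0$ with $Z \subset T_0 \subset K$ such that
every element of $D$ is integral over $T_0$, and such that $D$ and its
\emph{trace ring} $D' = T_0D$ have a nonzero ideal in common
\cite[\S 13.9]{mr}.
\item[(P3)] If $Z$ is Noetherian, then $D$ is a finite $Z$-module
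\cite{formanek}.
\item[(P4)] If a PI algebra over a commutative ring $T$ has finitely many
generators, and all monomials in them are integral over $T$, then it is a
finite $T$-module (Shirshov; \cite[\S 13.8]{mr}).
\item[(P5)] If a finite type $R$-algebra is a finite module over a central
subalgebra $T$, then $T$ is of finite type (Artin--Tate; \cite[\S 13.9]{mr}).
\item[(P6)] If a ring $E$ is generated as a module over a subring $E_0$ by
finitely many central elements, then every Noetherian left $E$-module is
Noetherian over $E_0$ \cite{fj}.
\end{enumerate}

\begin{lemma}
\label{lemma-trace}
Let $D$ be a left Noetherian prime PI algebra over $R$, with center $Z$. Assume
that $D/J$ is of finite type for every nonzero ideal $J$. Let $D'$ be the trace
ring and $T$ its center. Then
\begin{enumerate}
\item $D' = DT$ is a finite left $D$-module, and $cD' \subset D$ for some
nonzero $c \in Z$,
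\item $T$ is a Noetherian domain and $D'$ is a finite $T$-module, and
\item $D$ is of finite type over $R$ if and only if $T$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_0 \subset T \subset K$. The element $c$ exists by (P1) and (P2), and
$D' \cong cD'$ is a left ideal of $D$. This proves (1). Write
$D' = \sum_k Du_k$ with finitely many $u_k \in T$ and $u_1 = 1$.

\medskip\noindent
Let $f \in T$ be nonzero. Since $0 \neq cf \in D \cap fD'$, the image of $D$ in
$D'/fD'$ is of finite type. Hence $D'/fD'$ is of finite type over $R$, and is
generated over $T$ by finitely many elements of $D$. By (P4) it is a finite
$T$-module. As $T \cap fD' = fT$, (P5) shows that $T/fT$ is of finite type. So
every nonzero ideal of $T$ is finitely generated. Now (2) follows from (P3)
applied to $D'$.

\medskip\noindent
If $D$ is of finite type, then so is $D'$, and so is $T$ by (P5). Conversely,
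suppose that $T$, and hence $D'$, is of finite type. Express a finite set of
algebra generators of $D'$, and the products $u_ku_l$, as $D$-linear
combinations of the $u_k$. Choose a finite type subalgebra $D_0 \subset D$
which contains all the coefficients, contains the elements $cu_k$, and maps
onto $D/cD'$. Then $\sum D_0u_k$ is a subalgebra containing the generators, so
it equals $D'$. Therefore $cD' = \sum D_0cu_k \subset D_0$, and $D_0 = D$.
\end{proof}

\begin{lemma}
\label{lemma-filtration}
Let $T$ be a commutative $R$-algebra and $M$ an $(S, T)$-bimodule which is
finite over $S$. Then $M$ has a finite filtration by sub-bimodules, each of
whose factors $N$ has the following property: the image of $T$ in $\End_S(N)$
lies in a commutative finite type $R$-subalgebra $C$ over which $N$ is finite.
\end{lemma}

\begin{proof}
By Noetherian induction it suffices to find one nonzero sub-bimodule with this
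property, assuming $M \neq 0$. Choose a nonzero sub-bimodule $N$ whose
annihilator $P \subset S$ is maximal. Then $D = S/P$ is prime, and the nonzero
elements of its center $Z$ act injectively on $N$. Let $D'$ be the trace ring,
$T_D$ its center, and $c$ as in Lemma \ref{lemma-trace}. The ring $T_D$ is of
finite type.

\medskip\noindent
The bimodule $N' = D'N \subset K \otimes_Z N$ is finite over $T_D$, and is
isomorphic to the nonzero sub-bimodule $cN'$ of $N$. Let
$C \subset \End_S(N')$ be generated by the images of $T_D$ and $T$. It is
commutative. It is also a submodule of the finite $T_D$-module
$\End_{T_D}(N')$, so it is of finite type over $R$.
\end{proof}

\noindent
The next lemma is a form of Gabriel's condition (H); compare \cite{cauchon}.

\begin{lemma}
\label{lemma-kernel}
Let $P$ and $M$ be finite left $S$-modules. Every subset
$\Phi \subset \Hom_S(P, M)$ has a finite subset with the same common kernel.
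\end{lemma}

\begin{proof}
Suppose the statement holds, for all $P$ and $\Phi$, for a submodule
$M' \subset M$ and for $M/M'$. Finitely many members of $\Phi$ cut out the
common kernel $P'$ of the induced maps $P \to M/M'$. Finitely many more cut out
the common kernel of the restrictions $P' \to M'$. So the statement holds for
$M$.

\medskip\noindent
By Lemma \ref{lemma-filtration} with $T = R$ we may therefore assume that $M$
is finite over a commutative Noetherian ring $C \subset \End_S(M)$. Then
$\Hom_S(P, M)$ is a $C$-submodule of some $M^k$. Hence the $C$-span of $\Phi$
is generated by finitely many members of $\Phi$, and these will do.
\end{proof}

\begin{lemma}
\label{lemma-integral}
Let $E$ be a left Noetherian PI algebra of finite type over $R$, and let
$B \to E$ be a map of $R$-algebras. Assume that every $x \in E$ satisfies
$x^n \in \sum_{i < n} Bx^i$ for some $n$. Then $E$ is a Noetherian left
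$B$-module.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume that $E \neq 0$ and that the lemma holds
for the proper quotient rings of $E$. If $J_1J_2 = 0$ for nonzero ideals $J_1$
and $J_2$, then $J_2$ is a finite $E/J_1$-module. So $J_2$ and $E/J_2$ are
Noetherian over $B$, and we are done. Thus we may assume that $E = D$ is prime
and $B \subset D$. Let $D'$, $T$, $c$ be as in Lemma \ref{lemma-trace}.

\medskip\noindent
The module $D'/cD'$ is finite over $D/cD'$, so it is Noetherian over $B$.
Consequently, for $t \in T$, there is an element
$y = t^n - \sum_{i < n} b_it^i$ with $b_i \in B$ which lies in
$cD' \subset D$. By assumption $y^m \in \sum_{j < m} By^j$ for some $m$. As $t$
is central, expanding this gives $t^{nm} \in \sum_{i < nm} Bt^i$. Since $T$ is
of finite type, the ring $BT$ is therefore generated as a $B$-module by
finitely many elements of $T$. Now $D'$ is Noetherian over $T$, hence over
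$BT$, hence over $B$ by (P6). So is its submodule $D$.
\end{proof}

\section{Integral dependence}
\label{section-dependence}

\noindent
In this section $T$ is a commutative Noetherian $R$-algebra.

\begin{definition}
Let $I \subset T$ be an ideal, let $h \in T$, and put $\fa = I + hT$. We say
that $h$ is \emph{integral over $I$ on} a $T$-module $M$ if
$\fa^{n+1}M = I\fa^nM$ for some $n \geq 0$.
\end{definition}

\noindent
In this case $h^{n+m}M \subset I^mM$ for all $m$. For $M = T$ the condition is
the existence of an equation $h^k = \sum_{i = 1}^k a_ih^{k-i}$ with
$a_i \in I^i$.

\begin{lemma}
\label{lemma-serre}
Let $M$ be an $(S, T)$-bimodule which is finite over $S$, and let $N$ be a
sub-bimodule. Then $h$ is integral over $I$ on $M$ if and only if it is so on
both $N$ and $M/N$.
\end{lemma}

\begin{proof}
Let $a_1, \ldots, a_r$ generate $I$. The module
$\widetilde M = \bigoplus_n \fa^nM$ is finite over the left Noetherian ring
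$S[x_1, \ldots, x_r, y]$, where the variables have degree one and act through
$a_1, \ldots, a_r, h$. The element $h$ is integral over $I$ on $M$ exactly when
$\widetilde M$ is finite over $\Lambda = S[x_1, \ldots, x_r]$.

\medskip\noindent
The submodule $N^* = \bigoplus_n (N \cap \fa^nM)$ is finite over $\Lambda[y]$.
Hence there is a $k$ with
$$
\fa^nN \subset N \cap \fa^nM \subset \fa^{n-k}N \quad (n \geq k).
$$
So $N^*$ is finite over $\Lambda$ if and only if $\widetilde N$ is. The lemma
follows because $\widetilde M/N^* = \widetilde{M/N}$ and $\Lambda$ is left
Noetherian.
\end{proof}

\begin{lemma}
\label{lemma-pole}
Assume that $T$ is a domain with fraction field $K$, and let $M$ be a nonzero
torsion free $T$-module. Suppose that $h$ is integral over $I$ on $M$, and on
$T/\fp$ for every nonzero prime $\fp$, but not on $T$. Then there exist
$g \in K$, not integral over $T$, and a nonzero $c \in T$ such that
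$cg^kM \subset M$ in $K \otimes_T M$ for all $k \geq 0$.
\end{lemma}

\begin{proof}
We have $h \neq 0$. Put $T' = T[I/h] \subset K$ and $J = (I/h)T'$. A relation
$1 \in J$ would be an equation of integral dependence for $h$. So $J$ lies in a
maximal ideal $\fq$ of $T'$. If $\fq = 0$, then $I = 0$ and $T$ is a field,
which forces $M = 0$. Hence $\fq \neq 0$.

\medskip\noindent
Let $\fq' \subset \fq$ be a nonzero prime. Then $\fq' \cap T \neq 0$, so $h$
satisfies an equation of integral dependence over $I$ modulo $\fq' \cap T$. If
$h \notin \fq'$, dividing by a power of $h$ gives
$1 \in J + \fq' \subset \fq$, which is absurd. Thus every nonzero prime
contained in $\fq$ contains $h$. In particular $\fq$ contains only finitely
many primes of height one. By the principal ideal theorem and prime avoidance,
$\fq$ has height one.

\medskip\noindent
It follows that $\fq$ is both maximal and minimal in its fibre over $\Spec T$.
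So $T \to T'$ is quasi-finite at $\fq$. By Zariski's main theorem
\cite[Tag 00Q9]{stacks}, there is a finite $T$-subalgebra $T_1 \subset T'$ whose
localization at $\fq_1 = \fq \cap T_1$ equals $O = T'_\fq$. The ring $O$ is a
one dimensional local domain. Its maximal ideal $\fm$ satisfies
$I \subset h\fm$.

\medskip\noindent
Choose $n$ such that $h^{n+m}M \subset I^mM$ for all $m$, and choose a nonzero
$f \in \fq \cap T$. For large $m$ we have $\fm^m \subset fh^nO$, and so
$I^m \subset fh^{n+m}O$. Hence $wI^m \subset fh^{n+m}T_1$ for some
$w \in T_1 \setminus \fq_1$. With $M_1 = T_1M \subset K \otimes_T M$ we obtain
$$
wh^{n+m}M_1 \subset wI^mM_1 \subset fh^{n+m}M_1.
$$
So $g = w/f$ preserves $M_1$. Any nonzero $c \in T$ with $cT_1 \subset T$ then
satisfies $cg^kM \subset M$ for all $k$. Finally $g^{-1} \in \fm$, so $g$ is
not even integral over $O$.
\end{proof}

\noindent
The following link between integral closure and submersions is known; compare
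\cite{brenner}. We include the short proof.

\begin{lemma}
\label{lemma-submersive}
Let $C$ be a commutative $T$-algebra of finite type. Suppose that, for every
ideal $I \subset T$, every $h \in T$ whose image lies in $IC$ is integral over
$I$ on $T$. Then $\Spec C \to \Spec T$ is universally submersive.
\end{lemma}

\begin{proof}
It suffices to show that every map $T \to W$ to a valuation ring extends to a
map $C \to W'$, for some valuation ring $W'$ dominating $W$; see
\cite[\S 2]{rydh}. Let $\fp$ be the kernel of $T \to W$, and let
$V = W \cap \kappa(\fp)$. Let $C_V$ be the image of $C \otimes_T V$ in
$C \otimes_T \kappa(\fp)$.

\medskip\noindent
Suppose $\fm_VC_V = C_V$. Then $1 = \sum y_i \otimes m_i$ with $y_i \in C$ and
$m_i \in \fm_V$. Clearing denominators, we can write $m_i = a_i/h$ with
$a_i \in T$ and $h \in T \setminus \fp$, in such a way that $h \in IC$ for
$I = \fp + \sum a_iT$. An equation of integral dependence of $h$ over $I$,
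divided by a power of $h$ in $\kappa(\fp)$, gives $1 \in \fm_V$. This is
impossible.

\medskip\noindent
As $C_V$ is torsion free, it is therefore faithfully flat over $V$. So
$C_V \otimes_V W$ is faithfully flat over $W$, and has primes
$\fq_0 \subset \fq_1$ lying over $0$ and $\fm_W$. Take for $W'$ a valuation
ring dominating $(C_V \otimes_V W)_{\fq_1}/\fq_0$.
\end{proof}

\noindent
We also need the descent theorem of Alper and de Jong
\cite[Theorem 6.2.1]{alper}, in the form of \cite[Theorem 12.5]{adj}.

\begin{theorem}
\label{theorem-descent}
Let $R \to T \to C$ be maps of commutative rings, with $R$ and $T$ Noetherian.
If $C$ is of finite type over $R$ and $\Spec C \to \Spec T$ is universally
submersive, then $T$ is of finite type over $R$.
\end{theorem}

\section{Preliminary results}
\label{section-preliminary}

\noindent
We work in Situation \ref{situation}. The goal of this section is to show that
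(F) implies ($\star$).

\medskip\noindent
Let $E$ be an $R$-algebra. An \emph{$E$-object} is an object $\cG$ of $\cM$ with
an $R$-algebra map $E \to \End(\cG)$. The $E$-objects form an abelian category.
If $\cG$ is one, then $F(\cG)$ is an $(S, E)$-bimodule and $\Gamma(\cG)$ is a
$(B, E)$-bimodule. Subquotients will always be taken as $E$-objects or as
bimodules. For an ideal $J \subset E$, let $\cG J$ be the sum of the images of
the elements of $J$; it exists by the ascending chain condition. For a prime
ideal $Q \subset E$, we call an $E$-object or a right $E$-module \emph{torsion
free over $E/Q$} if it is killed by $Q$ and every nonzero central element of
$E/Q$ acts injectively on it.

\begin{lemma}
\label{lemma-devissage}
Assume \textup{(F)}. Let $E$ be a PI algebra with the ascending chain condition
on ideals, $Q \subset E$ a prime ideal, and $\cG$ an $E$-object. Let $L$ be a
nonzero subquotient of $\Gamma(\cG)$ which is torsion free over $E/Q$. Then
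$\cG$ has a subquotient $\cG'$, torsion free over $E/Q$, such that some nonzero
sub-bimodule of $L$ is a subquotient of $\Gamma(\cG')$.
\end{lemma}

\begin{proof}
Call an $E$-object $\cH$ \emph{relevant} if some nonzero sub-bimodule $L'$ of
$L$ is a subquotient of $\Gamma(\cH)$, say $L' = N_1/N_2$. If $\cH$ is relevant
and $\cH' \subset \cH$, then $\cH'$ or $\cH/\cH'$ is relevant. Indeed, either
$N_1 \cap \Gamma(\cH')$ has nonzero image in $L'$, or $L'$ is a subquotient of
$\Gamma(\cH)/\Gamma(\cH') \subset \Gamma(\cH/\cH')$.

\medskip\noindent
Choose a relevant subquotient $\cH$ of $\cG$ whose annihilator $J \subset E$ is
maximal. Since $J$ kills a nonzero sub-bimodule of $L$, (P1) gives
$J \subset Q$. The ideal $J$ is prime: if $J_1J_2 \subset J$ with $J_1$, $J_2$
strictly larger than $J$, then neither $\cH J_1$ nor $\cH/\cH J_1$ could be
relevant. The kernels on $\cH$ of the nonzero central elements of $E/J$ form a
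directed family, which has a largest member. By maximality of $J$ this member
is not relevant. Dividing by it, we may assume that $\cH$ is torsion free over
$E/J$.

\medskip\noindent
It remains to show $J = Q$. If not, (P1) gives a nonzero central element
$f \in Q/J$. Put $N = \Gamma(\cH)$, and write $L' = N_1/N_2$ as above. The
$B$-submodules $\{y \in N \mid yf^n \in N_1\}$ increase with $n$, so they
stabilize. Thus for large $n$ we have
$$
N_1 \cap Nf^n \subset N_1f \subset N_2.
$$
So $L'$ is a subquotient of $N/Nf^n$. As $f^n$ is injective on $\cH$, this
module embeds in $\Gamma(\cH/\cH f^n)$. Hence $\cH/\cH f^n$ is relevant,
contradicting the maximality of $J$.
\end{proof}

\noindent
The next lemma carries integral dependence from $F$ to $\Gamma$. It takes the
place of adequacy in the proof of submersiveness.

\begin{lemma}
\label{lemma-transfer}
Assume \textup{(F)}. Let $T$ be a commutative Noetherian $R$-algebra, $\cG$ a
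$T$-object, and $L$ a subquotient of $\Gamma(\cG)$ which is finite over $T$.
If $h \in T$ is integral over an ideal $I$ on $F(\cG)$, then it is integral
over $I$ on $T/\fp$ for every prime $\fp$ in the support of $L$.
\end{lemma}

\begin{proof}
Let $\fp$ be a maximal counterexample. Replace $L$ by the quotient of
$L/\fp L$ by its torsion over $T/\fp$; this quotient is nonzero. Apply Lemma
\ref{lemma-devissage}, and replace $\cG$ by $\cG'$, $L$ by the resulting
sub-bimodule, and $T$ by $T/\fp$. By Lemma \ref{lemma-serre}, $h$ is still
integral over $I$ on $F(\cG)$.

\medskip\noindent
Now $T$ is a domain, say with fraction field $K$, and both $\cG$ and $L$ are
nonzero and torsion free. Moreover $h$ is integral over $I$ modulo every nonzero
prime, but not on $T$. Lemma \ref{lemma-pole} provides $g \in K$, not integral
over $T$, and $c \neq 0$ with $cg^kF(\cG) \subset F(\cG)$ for all $k$. Write
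$g = u/v$ with $u, v \in T$. The image of the endomorphism $cu^k$ of $\cG$ is
contained in that of the injective endomorphism $v^k$, because this is so after
applying $F$. Hence $cu^k$ factors through $v^k$. The torsion free $T$-module
$N = \Gamma(\cG)$ therefore satisfies $cg^kN \subset N$ for all $k$.

\medskip\noindent
Write $L = N_1/N_2$ with $N_1 \subset N$. The $B$-module $\sum_k g^kN_1$ lies in
$c^{-1}N \cong N$, which is Noetherian. So
$g^mN_1 \subset \sum_{k < m} g^kN_1$ for some $m > 0$. Passing to
$K \otimes_T L$, we see that $g$ preserves $\sum_{k < m} g^kL$. This is a
nonzero finite torsion free $T$-module. Hence $g$ is integral over $T$, a
contradiction.
\end{proof}

\begin{proposition}
\label{proposition-finite-type}
In Situation \ref{situation}, condition \textup{(F)} implies that $B$ is of
finite type over $R$.
\end{proposition}

\begin{proof}
Suppose not. The ring $B$ is left Noetherian, so there is an ideal $Q$ which is
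maximal among those for which $D = B/Q$ is not of finite type.

\medskip\noindent
The ring $D$ is prime. Indeed, suppose $J_1J_2 = 0$ for nonzero ideals $J_1$,
$J_2$ of $D$. Choose a finite type subalgebra $D_0$ which maps onto $D/J_1$ and
onto $D/J_2$, and which contains generators $y_k$ of $J_2$ as a left ideal.
Then $J_2 = \sum D_0y_k \subset D_0$, so $D_0 = D$, which is impossible. Let
$D'$, $T$, $c$ be as in Lemma \ref{lemma-trace}. We get a contradiction by
proving that $T$ is of finite type.

\medskip\noindent
First we construct a $T$-object. Apply Lemma \ref{lemma-devissage} to the
$B$-object $\cE$ and the quotient $D$ of $\Gamma(\cE) = B$. By (P1), every
nonzero ideal of $D$ contains a copy of the bimodule $D$. So we obtain a
torsion free $D$-object $\cG$ such that $D$ is a subquotient of $\Gamma(\cG)$.
Set $\cH = \cG(cD')$, where $cD'$ is viewed as an ideal of $D$. For $x \in D'$,
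the element $cx \in D$ maps $\cH$ into $\cH c$. As $c$ is injective on $\cH$, we
can divide by it, and this makes $\cH$ a $D'$-object. Multiplication by $c$
embeds $\cG$ in $\cH$ as a $D$-object. Hence $D \cong N_1/N_2$ for some
$(B, D)$-sub-bimodules $N_2 \subset N_1 \subset \Gamma(\cH)$.

\medskip\noindent
Let $e \in N_1$ represent $1 \in D$, and consider the $(B, T)$-subquotient
$$
L = N_1D'/N_2D'
$$
of $\Gamma(\cH)$. It is generated by $e$ over $D'$, so it is finite over $T$.
It is also faithful over $T$. For if $t \in T$ and $et \in N_2D'$, then
$e(tc) \in N_2$, and so $tc = 0$ in $D$.

\medskip\noindent
Apply Lemma \ref{lemma-filtration} to the $(S, T)$-bimodule $F(\cH)$. Let $M_j$
be the factors, $C_j$ the corresponding commutative algebras, and
$C = \prod C_j$. This is a $T$-algebra of finite type over $R$. Suppose that
$I \subset T$ is an ideal and that $h \in T$ maps into $IC$. Then
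$hM_j \subset IM_j$ for each $j$. By Lemma \ref{lemma-serre}, $h$ is integral
over $I$ on $F(\cH)$. By Lemma \ref{lemma-transfer} with $\fp = 0$, it is
integral over $I$ on $T$. Thus $\Spec C \to \Spec T$ is universally submersive
by Lemma \ref{lemma-submersive}, and $T$ is of finite type by Theorem
\ref{theorem-descent}.
\end{proof}

\section{The main result}
\label{section-main}

\noindent
We prove the theorem by induction on the quotients of $\cE$. The following
lemma supplies the quotients to which the induction hypothesis will apply.

\begin{lemma}
\label{lemma-quotient}
In Situation \ref{situation}, let $\cF$ be an object. There is a surjection
$p : \cE \to \cE'$ such that $\cE'$ embeds in some $\cF^n$ and every morphism
$\cE \to \cF$ factors through $p$. If $\cE$ satisfies \textup{(U)}, then so does
$\cE'$. If in addition $\cE'$ satisfies \textup{($\star$)}, then $\Gamma(\cF)$
is a Noetherian $B$-module.
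\end{lemma}

\begin{proof}
By Lemma \ref{lemma-kernel} there are finitely many morphisms $\cE \to \cF$
whose common kernel $\cK$ is killed by all such morphisms. Put
$\cE' = \cE/\cK \subset \cF^n$ and $B' = \End(\cE')$. Every morphism
$\cE \to \cE'$ kills $\cK$ as well. So there is an $R$-algebra map $B \to B'$,
$b \mapsto \bar b$, determined by $bp = p\bar b$.

\medskip\noindent
Let $\pi : \cE' \to \cQ$ be a surjection and $x \in \End(\cQ)$. Apply (U) to
$p\pi$ and cancel $p$. This gives $\pi x^m = \sum_{i < m} \bar b_i\pi x^i$ for
some $m$ and $b_i \in B$. Hence $\cE'$ satisfies (U). Taking $\pi$ to be the
identity, we also see that every $x \in B'$ satisfies
$x^m \in \sum_{i < m} Bx^i$ for some $m$.

\medskip\noindent
If $\cE'$ satisfies ($\star$), then $B'$ is a left Noetherian PI algebra of
finite type, and $\Gamma(\cF) = \Hom(\cE', \cF)$ is finite over it. By Lemma
\ref{lemma-integral}, $B'$ is a Noetherian $B$-module. Hence so is
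$\Gamma(\cF)$.
\end{proof}

\begin{theorem}
\label{theorem-main}
In Situation \ref{situation}, the conditions \textup{(U)}, \textup{(F)} and
\textup{($\star$)} are equivalent. In particular, if \textup{(U)} holds, then
$\End(\cE)$ is a left Noetherian $R$-algebra of finite type, and
$\Hom(\cE, \cF)$ is a finite module over it for every $\cF$.
\end{theorem}

\begin{proof}
Conditions (F) and ($\star$) are equivalent by Proposition
\ref{proposition-finite-type}. They imply (U), since the submodules
$\sum_{i < n} B\pi x^i$ of $\Gamma(\cQ)$ stabilize.

\medskip\noindent
Suppose that $\cE$ satisfies (U) but not (F). Replacing $\cE$ by a quotient, we
may assume that every proper quotient of $\cE$ which satisfies (U) satisfies
(F), and hence ($\star$).

\medskip\noindent
Call an object \emph{small} if $\Gamma$ of each of its subquotients is a
Noetherian $B$-module. As $\Gamma$ is left exact, small objects are closed under
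subquotients and extensions. By Noetherian induction there is an object $\cF$
which is not small, but all of whose proper quotients are small. Then no nonzero
subobject of $\cF$ is small. Also $\Gamma(\cF)$ is not Noetherian, because every
subquotient of $\cF$ is a subobject of $\cF$ or of a proper quotient.

\medskip\noindent
Apply Lemma \ref{lemma-quotient} to $\cF$. If $\cE'$ were a proper quotient of
$\cE$, it would satisfy ($\star$), and $\Gamma(\cF)$ would be Noetherian. So
$\cE$ embeds in some $\cF^n$. Take $n$ minimal. Then the intersection $\cG_i$ of
$\cE$ with the $i$th summand is nonzero for each $i$. The object
$$
\cE\big/\bigoplus\nolimits_i \cG_i \subset \bigoplus\nolimits_i \cF/\cG_i
$$
is small, and so is every proper quotient of each $\cG_i$.

\medskip\noindent
Let $s : \cE \to \cF$ be nonzero. Its image is not small, so $s$ is nonzero on
some $\cG_i$. The image $\cF' \subset \cF$ of this $\cG_i$ is not small either,
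so $s$ restricts to an isomorphism $\cG_i \to \cF'$. Consequently every morphism
$\cE \to \cF'$ is of the form $bs$, with $b : \cE \to \cG_i \subset \cE$. That
is, $\Gamma(\cF') \subset Bs$. Hence $\Gamma(\cF)/Bs$ is a quotient of
$$
\Gamma(\cF)/\Gamma(\cF') \subset \Gamma(\cF/\cF'),
$$
and is Noetherian. This holds for every nonzero $s \in \Gamma(\cF)$. Therefore
$\Gamma(\cF)$ is Noetherian, which is a contradiction.
\end{proof}

\section{Ring objects}
\label{section-ring}

\noindent
We return to the setting of \cite[Situation 2.1]{adj}. Thus $R \to A$ is a map
of commutative rings, and $\cC$ is an $R$-linear abelian category with an
associative tensor product and a unit $\cO$. There is a faithful exact
$R$-linear functor $F : \cC \to \text{Mod}_A$ compatible with this structure,
and $\Gamma = \Hom(\cO, -)$. A ring object $\cA$ is \emph{of finite type}, or
\emph{weakly commutative}, if the $A$-algebra $F(\cA)$ is of finite type, or
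commutative. A left $\cA$-module $\cF$ is \emph{of finite type} if $F(\cF)$ is
finite over $F(\cA)$. If $\cA$ is weakly commutative, we call an ideal
$\cP \neq \cA$ \emph{prime} if $F(\cJ_1)F(\cJ_2) \subset F(\cP)$, for ideals
$\cJ_1$, $\cJ_2$ of $\cA$, implies that one of them is contained in $\cP$.

\begin{theorem}
\label{theorem-ring-objects}
Assume that $R$ is Noetherian and $R \to A$ is of finite type. Let $\cA$ be a
finite type ring object such that $F(\cA)$ is left Noetherian and PI. The
following are equivalent:
\begin{enumerate}
\item $\Gamma(\cA)$ is left Noetherian and of finite type over $R$, and
$\Gamma(\cF)$ is finite over it for every finite type $\cA$-module $\cF$.
\item For every left ideal $\cI \subset \cA$, and every $x \in F(\cA)$ such that
right multiplication by $x$ induces an endomorphism of $\cA/\cI$, there are
$n > 0$ and $b_i \in \Gamma(\cA)$ with
$$
x^n + b_{n-1}x^{n-1} + \cdots + b_0 \in F(\cI).
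$$
\end{enumerate}
If $\cA$ is weakly commutative, then $F(\cA)$ is automatically Noetherian and
PI, and these conditions are equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Gamma(\cA/\cP)$ is integral over $\Gamma(\cA)$ for every prime ideal
$\cP \subset \cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
The left $\cA$-modules form an abelian category, and
$\Hom_\cA(\cA, \cF) = \Gamma(\cF)$; see \cite[\S 8]{adj}. Let $\cM$ be the
subcategory of finite type modules, $S = F(\cA)$, and $\cE = \cA$. This is an
instance of Situation \ref{situation} with $B = \Gamma(\cA)$. Condition (1) is
($\star$) and condition (2) is (U), so Theorem \ref{theorem-main} applies.

\medskip\noindent
Let $\cA$ be weakly commutative. Every morphism of modules $\cA \to \cA/\cI$
kills $\cI$, as one sees by applying $F$. So
$\End_\cA(\cA/\cI) = \Gamma(\cA/\cI)$, and (2) says that $\Gamma(\cA/\cI)$ is
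integral over $B$ for all $\cI$. Suppose this fails, and let $\cI$ be a maximal
counterexample. We claim that $\cI$ is prime. Otherwise there are strictly
larger ideals $\cJ_1$, $\cJ_2$ with $F(\cJ_1)F(\cJ_2) \subset F(\cI)$. For
$x \in \Gamma(\cA/\cI)$, choose monic polynomials $p_i$ over $B$ such that
$p_i(x)$ vanishes in $\Gamma(\cA/\cJ_i)$. Then $p_1(x)p_2(x) = 0$, contrary to
the choice of $\cI$. Hence (3) is equivalent to (2).
\end{proof}

\noindent
Axiom (A) of \cite{adj} asks that, for a surjection $\cA \to \mathcal{B}$ of
weakly commutative ring objects with $\cA$ locally finite, every element of
$\Gamma(\mathcal{B})$ has a positive power which lifts to $\Gamma(\cA)$. Axiom
(G) asks that $\Gamma$ be exact.

\begin{corollary}
\label{corollary-axioms}
Condition \textup{(1)} of Theorem \ref{theorem-ring-objects} holds in each of
the following cases:
\begin{enumerate}
\item axiom \textup{(A)} holds and $\cA$ is locally finite and weakly
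commutative;
\item axiom \textup{(G)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case condition (3) holds, with equations of the form $x^n = b$. In
the second case condition (2) holds with $n = 1$.
\end{proof}

\noindent
The first case is \cite[Theorem 13.5]{adj} without axiom (D). The second case
was known in this setting for weakly commutative ring objects, assuming (D); see
\cite[Remark 13.6]{adj}.

\section{Coherent sheaves on algebraic stacks}
\label{section-stacks}

\noindent
Let $\cX$ be an algebraic stack of finite type over a Noetherian ring $R$, and
let $\Spec A \to \cX$ be a smooth cover. Coherent sheaves on $\cX$, with the
pullback functor to $A$-modules and $\cE = \cO_\cX$, form an instance of
Situation \ref{situation}. Here $B = \Gamma(\cX, \cO_\cX)$.

\begin{theorem}
\label{theorem-stacks}
The following are equivalent:
\begin{enumerate}
\item $\cX \to \Spec B$ is universally closed.
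\item $\Gamma(\cZ, \cO_\cZ)$ is integral over $B$ for every integral closed
substack $\cZ \subset \cX$.
\item $B$ is of finite type over $R$, and $\Gamma(\cX, \cF)$ is a finite
$B$-module for every coherent sheaf $\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Prime ideals of $\cO_\cX$ correspond to integral closed substacks. So (2) and
(3) are equivalent by Theorem \ref{theorem-ring-objects}.

\medskip\noindent
Assume (1), and let $f \in \Gamma(\cZ, \cO_\cZ)$ be nonzero. The locus $ft = 1$
in $\cZ \times \mathbf{A}^1$ has closed image in $\Spec B[t]$, and this image
misses $t = 0$. So some $p \in 1 + tB[t]$ vanishes on it. Then
$f^{\deg p}p(1/f)$ vanishes at the generic point of $\cZ$, hence is zero. This
is a monic equation for $f$, which proves (2).

\medskip\noindent
Assume (3). We first show that $\cX \to \Spec B$ is closed. Let $\cZ$ be a
closed substack, and let $\fp$ be a prime containing the kernel of
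$B \to \Gamma(\cZ, \cO_\cZ)$. Apply Lemma \ref{lemma-devissage} with $E = B$,
$\cG = \cO_\cZ$ and $L = B/\fp$. It gives a nonzero subquotient of $\cO_\cZ$
which is torsion free over $B/\fp$. The support of this sheaf meets the fibre
over $\fp$. So the image of $\cZ$ is the closed set defined by the kernel.

\medskip\noindent
Next we show that (3) passes to $\cX \times \mathbf{A}^1$, whose ring of
functions is $B[x]$. View a coherent sheaf on it as a finite type
$\cO_\cX[x]$-module $\cF$. By \cite[Proposition 15.4]{lmb}, $\cF$ is generated
by a coherent $\cO_\cX$-submodule $\cF_0$. Put
$\cF_n = \sum_{i \leq n} x^i\cF_0$. The maps
$x : \cF_n/\cF_{n-1} \to \cF_{n+1}/\cF_n$ are surjective, hence bijective for
large $n$. So $\bigoplus_n \Gamma(\cF_n/\cF_{n-1})$ is finite over $B[x]$. It
contains the graded module associated with
$\Gamma(\cF) = \bigcup_n \Gamma(\cF_n)$. Hence $\Gamma(\cF)$ is finite over
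$B[x]$. It follows that $\cX \times \mathbf{A}^n \to \mathbf{A}^n_B$ is closed
for every $n$.

\medskip\noindent
To deduce (1), it suffices to treat base change to an arbitrary polynomial
algebra $B'$ over $B$. Let $Z \subset |\cX_{B'}|$ be closed, and let
$y \in \Spec B'$ lie outside its image. The complement of $Z$ is a union of
images of principal open subsets of $\Spec(A \otimes_B B')$. Finitely many of
these cover the fibre over $y$, and they involve only finitely many variables.
So $Z$ lies in a closed set which misses this fibre and is pulled back from some
$\cX \times \mathbf{A}^n$. The image of that set is closed and does not contain
$y$. Hence the image of $Z$ is closed.
\end{proof}

\begin{corollary}
\label{corollary-coherence}
The morphism $\cX \to \Spec R$ is universally closed if and only if
$\Gamma(\cX, \cF)$ is a finite $R$-module for every coherent sheaf $\cF$.
\end{corollary}

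\begin{proof}
Suppose the morphism is universally closed. The argument for
(1) $\Rightarrow$ (2) shows that $\Gamma(\cZ, \cO_\cZ)$ is integral over $R$ for
every integral closed substack $\cZ$. So (3) holds. Applying this to the
irreducible components of $\cX$ shows that $B$ is integral over $R$, hence
finite. Conversely, if all $\Gamma(\cX, \cF)$ are finite over $R$, then (3)
holds and $B$ is finite over $R$. Now use (1).
\end{proof}

\begin{remark}
Adequate stacks satisfy the conditions of Theorem \ref{theorem-stacks}, which
for them is contained in \cite{alper}. So do all proper stacks and the
classifying stack of $\mathbf{G}_a$ over a field, although neither
$\mathbf{P}^1$ nor $B\mathbf{G}_a$ is adequate. It was known that a morphism is
universally closed if all its higher direct images preserve coherence after
every Noetherian base change; see \cite[\S 2]{ahl} and the references there.
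\end{remark}

\section{Bialgebras, modules and comodules}
\label{section-bialgebras}

\noindent
Let $R \to A$ be a finite type map of commutative rings with $R$ Noetherian, and
let $H$ be a bialgebra over $A$. The category of $H$-modules fits the setting of
Section \ref{section-ring}, and so does the category of $H$-comodules when $H$
is flat; see \cite[\S 15]{adj}. Write $M^H$ for the invariants in the first case
and for the coinvariants in the second. Let $C$ be a finite type algebra in one
of these categories. We do not assume that $C$ is locally finite. An
\emph{equivariant} $C$-module is a left module over $C$ in the same category.

\begin{corollary}
\label{corollary-bialgebra}
Consider the following property: $C^H$ is a left Noetherian $R$-algebra of
finite type, and $M^H$ is finite over it for every equivariant $C$-module $M$
which is finite over $C$.
\begin{enumerate}
\item If $C$ is commutative, the property holds if and only if $(C/I)^H$ is
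integral over $C^H$ for every $H$-stable ideal $I$.
\item If $C$ is left Noetherian and PI, and $M \mapsto M^H$ is exact, then the
property holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem-ring-objects} and Corollary \ref{corollary-axioms}.
\end{proof}

\noindent
Part (1) applies to any action of an abstract group or a Lie algebra. Part (2)
applies to the comodules over any cosemisimple Hopf algebra over a field. For
the coordinate ring of a linearly reductive group it is Vonessen's theorem
\cite{vonessen}.

\begin{remark}
\label{remark-sharp}
The hypotheses of Theorem \ref{theorem-ring-objects} are all needed for the
implication from (2) to finite generation. For the finite type hypotheses this
is clear from $\cC = \text{Mod}_A$ with $A = R$, or with $A$ a field. For the
others there are examples of a familiar kind.

\medskip\noindent
\emph{The ring $R$ must be Noetherian.} Let $R = A$ be an
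$\mathbf{F}_2$-algebra with an element $a$ whose annihilator is not finitely
generated. Let $\mathbf{Z}/2$ act on $R[x, y]$ by $x \mapsto x + ay$,
$y \mapsto y$. Taking norms shows that (2) holds. The invariant ring is graded,
with $R$ in degree zero and $\text{Ann}(a)x \oplus Ry$ in degree one. So it is
not of finite type.

\medskip\noindent
In the next two examples $R = A = k$ is a field of characteristic zero and $\cC$
is the category of $\mathbf{Z}$-graded vector spaces. Axiom (G) holds, and so
does (2).

\medskip\noindent
\emph{The algebra must be left Noetherian.} Give $x$ and $y$ the degrees $1$ and
$-1$. The first of the two algebras
$$
\begin{pmatrix} k[x] & k[x, y] \\ 0 & k[y] \end{pmatrix}
\supset
\begin{pmatrix} k & k[xy] \\ 0 & k \end{pmatrix}
$$
is PI and of finite type. Its part of degree zero is the second, which is not of
finite type.

\medskip\noindent
\emph{The algebra must be PI.} Let $B = k[x][(x + n)^{-1}; n \in \mathbf{Z}]$
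and $\sigma(x) = x + 1$. The skew Laurent ring $B[t^{\pm 1}; \sigma]$, graded by
the powers of $t$, is Noetherian and is generated by $x^{\pm 1}$ and
$t^{\pm 1}$. Its part of degree zero is $B$, which is not of finite type.
\end{remark}

\end{document}
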